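\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\SH}{\mathcal{SH}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\Num}{\mathcal{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\s}{\mathrm{S}}
\newcommand{\mgl}{\mathrm{MGL}}
\newcommand{\mbp}{\mathrm{MBP}}
\newcommand{\st}{\mathbf{Stable}}
\newcommand{\com}{\mathbf{comod}}
\newcommand{\Com}{\mathbf{Comod}}
\newcommand{\tC}{\widetilde{C}}
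\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator*{\colim}{colim}

\title{\textsc{Isotropic spectra and the Steenrod algebra\\ in all characteristics}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tanania described complete isotropic cellular spectra at the prime $2$, over flexible fields of characteristic different from $2$, by comodules over the dual Steenrod algebra. We prove a symmetric monoidal version of this theorem with no completion, at every prime $p$ and in every characteristic, including characteristic $p$. It also holds over many fields that are not flexible, such as infinitely iterated Laurent series fields. Over flexible fields of characteristic different from $p$ we remove cellularity as well: the whole isotropic category is a product of scalar extensions of its cellular part, indexed by simple numerical motives.
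\end{abstract}

\section{Introduction}

Fix a prime $p$. A variety over a field $k$ is anisotropic if $p$ divides the degree of each of its closed points. Vishik \cite{V1} discovered that motives become much simpler once these varieties are annihilated, provided that $k$ is flexible, that is, of the form $k_0(t_1,t_2,\dots)$. Tanania \cite{T1} carried the construction over to motivic spectra. It produces an idempotent ring spectrum $\X$, whose modules form the isotropic category $\SH(k/k)$.

Following the method of Gheorghe, Wang and Xu \cite{GWX}, Tanania then proved the following in \cite{T2}. If $p=2$ and $k$ is flexible of characteristic different from $2$, then the bounded $\mathrm{H}\Z/2$-complete cellular $\X$-modules form the bounded derived category of comodules over the dual Steenrod algebra. He deduced an unbounded version for modules over the completion of $\X$, and later found an analogue over real closed fields \cite{T4}. Under the hypotheses of \cite{T2}, Kumallagov \cite{Ku} studied the uncompleted category, showing that $\pi_{0,0}(\X)=\F_2$ and computing the Picard group of its finite cellular objects.

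Our main result removes the restrictions on the characteristic and on the prime, removes the completion, and weakens flexibility. Let $\Pa_*=\F_p[\xi_1,\xi_2,\dots]$ be the Hopf algebra with $\xi_i$ in weight $p^i-1$ and coproduct $\xi_n\mapsto\sum\xi_{n-i}^{p^i}\otimes\xi_i$. It is the dual Steenrod algebra for $p=2$, and its polynomial part for odd $p$. Let $\st(\Pa_*)$ be the ind-completion of the bounded derived category of finite-dimensional graded $\Pa_*$-comodules.

\begin{thm}\label{A}
Let $p$ be any prime and $k_0$ any field. Let $k$ be the union of a tower of fields with
$$k_{n-1}(t_n)\subseteq k_n\subseteq k_{n-1}((t_n))\qquad(n\geq1),$$
or, more generally, let $k$ be pliant (Definition \ref{pliant}). Then there is a symmetric monoidal equivalence of stable $\infty$-categories
$$\st(\Pa_*)\xrightarrow{\ \cong\ }\SH(k/k)_{cell}$$
under which homology corresponds to $\mbp$-homology. In particular, $\pi_{a,b}(\X)\cong\Ext_{\Pa_*}^{2b-a,b}(\F_p,\F_p)$.
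\end{thm}

The smallest such tower gives a flexible field and the largest gives $\bigcup_nk_0((t_1))\cdots((t_n))$. The bounded form stated in \cite{T2} is Corollary \ref{bounded} below.

For the fields considered in \cite{T2}, we can describe all isotropic spectra. Suppose that $\mathrm{char}(k)\neq p$, and let $\Num$ be the semisimple category of Chow motives with $\F_p$-coefficients modulo numerical equivalence over the perfect closure of $k$. The endomorphisms of a simple object $\sigma$ form a finite field $\F_\sigma$.

\begin{thm}\label{B}
Let $k$ be a flexible field of characteristic different from $p$. Then there is an equivalence of $\st(\Pa_*)$-linear stable $\infty$-categories
$$\SH(k/k)\cong\prod_{\sigma}\F_\sigma\otimes\st(\Pa_*).$$
Here $\sigma$ runs over the simple objects of $\Num$ up to isomorphism and Tate twist, and $\F_\sigma\otimes\st(\Pa_*)$ is the category of $\F_\sigma$-modules in $\st(\Pa_*)$.
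\end{thm}

The argument of \cite{T2} rests on the motivic Steenrod algebra and on Vishik's computation of the isotropic cohomology of a point by means of Pfister quadrics. In characteristic $p$, the mod $p$ Steenrod algebra and the Hopkins--Morel equivalence were established only recently, by Bachmann and Hopkins \cite{BHo}. The proof of Theorem \ref{A} uses none of these results, and no resolution of singularities. We compute $\X\wedge\mbp$ directly, in two steps.

First, a moving argument shows that effective isotropic spectra have no homotopy in negative weights. It is inspired by Levine's use of semi-local simplices \cite{Le}, and it is what makes completion unnecessary. Second, we prove that $\gamma^p=\gamma$ for all isotropic $\mbp$-cohomology classes of bidegree $(0,0)$ on finite motivic spaces. This adapts Quillen's power operation argument \cite{Qu}, which Tausendpfund \cite{Ta} has carried out for $\mgl$ away from the characteristic. We replace the usual $\mu_p$-torsor by a finite flat cover of projective space. The norm of Bachmann and Hoyois \cite{BH} along such a cover need not preserve Thom spaces, but for a suitable cover the error is anisotropic.

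Theorem \ref{B} requires in addition the affine representability of quadrics \cite{AHW,As} and an adaptation of Vishik's proof that isotropic and numerical equivalence agree \cite{V2}. A related algebraic description, of modules over the Chow truncation of the sphere with the characteristic inverted, is given in \cite{BKWX}.

\medskip
\textbf{Outline.} Section 2 collects notation and standard facts. Pliant fields are introduced in Section 3. Sections 4 and 5 contain the two steps just described. We prove Theorem \ref{A} in Section 6 and Theorem \ref{B} in Section 7.

\section{Notation}

\begin{center}
\begin{tabular}{c|l}
$\SH(k)$, $\s$ & motivic spectra over $k$, and the sphere spectrum\\
$\T$ & the motivic space $\A^1/\mathbb{G}_m\cong\s^{2,1}$\\
$\mgl$, $\mbp$ & algebraic cobordism and Brown--Peterson spectrum at $p$\\
$\X$, $\K$ & the isotropic sphere, and $\X\wedge\mbp$\\
$\com$, $\Com$ & finite-dimensional, respectively all, graded $\Pa_*$-comodules\\
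$\Lambda_N(k)$ & the field $k((T_1))\cdots((T_N))$\\
$\Ch$ & Chow groups modulo $p$
\end{tabular}
\end{center}

Schemes over a field are of finite type, and smooth schemes are quasi-projective. We omit $\Sigma^\infty$ and write $Y^\vee$ for the dual of $Y$. The bidegree $(a,b)$ has weight $b$ and Chow degree $a-2b$. Graded comodules are placed in Chow degree $0$. A spectrum is $n$-effective if it lies in the localising subcategory generated by the $\Sigma^{a,b}U_+$ with $U$ smooth and $b\geq n$. Effective means $0$-effective.

The following facts hold over every field.
\begin{itemize}
\item[(F1)] For a pointed motivic space $Y$, the homotopy sheaves $\underline{\pi}_{a,b}$ of the spectra $Y$ and $\mgl\wedge Y$ vanish for $a<b$. The group $\pi_{0,0}(\s)$ is generated by the elements $1+\eta[u]$, where $u\in k^\times$ and $[u]\in\pi_{-1,-1}(\s)$ \cite{Mo1,Mo2}.
\item[(F2)] The cofibre of $\s\to\mgl$ is $1$-effective \cite[Section 3]{Sp}. The homotopy ring spectrum $\mbp$ is a retract of $\mgl_{(2)}$, and is oriented by the projection. The $\mbp$-module $\mbp\wedge\mbp$ is free, and $\mbp_{**}\mbp$ is the Hopf algebroid $\mbp_{**}\otimes_{\mathrm{BP}_*}\mathrm{BP}_*\mathrm{BP}$ \cite{Ve,NSO}.
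\item[(F3)] An object of $\SH(Z)$, for a $k$-scheme $Z$, is zero if it vanishes over all residue fields of $Z$ \cite[Proposition B.3]{BH}.
\item[(F4)] The greatest common divisor of the degrees of the closed points of a regular $k$-scheme does not change on passing to a dense open subscheme \cite[Proposition 6.8]{GLL}.
\end{itemize}

\section{Pliant fields and the isotropic sphere}

A $k$-scheme $Z$ is anisotropic exactly when $Z(L)=\emptyset$ for all $L/k$ of finite degree prime to $p$. This holds if $Z$ maps to an anisotropic scheme, or if $Z$ is anisotropic over some extension of $k$. Anisotropy is preserved by extensions of degree prime to $p$ and by increasing unions of fields.

Let $L$ be a finite extension of $\Lambda_N(k)$. It carries a henselian valuation $v$ of rank $N$, trivial on $k$, whose value group $\Gamma$ and residue field $k'$ satisfy $[L:\Lambda_N(k)]=[\Gamma:\Z^N][k':k]$. Hence, if this degree is prime to $p$, then
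\begin{equation}\label{val}
[k':k]\text{ is prime to }p,\quad\text{and }v(T_1),\dots,v(T_N)\text{ are linearly independent in }\Gamma/p\Gamma.
\end{equation}
Whenever $k'/k$ is separable, $N$ applications of Cohen's structure theorem give a $k$-isomorphism $L\cong\Lambda_N(k')$. To check anisotropy over $\Lambda_N(k)$ when $\mathrm{char}(k)\ne p$, we may first replace $k$ by its perfect closure. So, in such checks, we may assume that all extensions of $k$ of degree prime to $p$ are separable.

\begin{lem}\label{laurent}
Over any field $k$, an anisotropic scheme $Z$ stays anisotropic over $\Lambda_N(k)$.
\end{lem}
\begin{proof}
It suffices to treat $N=1$. Suppose that $Z$ has a point over an extension $L$ of $k((T))$ of degree prime to $p$. We may assume that $L\cong k'((s))$, with $[k':k]$ prime to $p$. By Popescu's theorem \cite{Po}, $k'[[s]]$ is a filtered colimit of smooth $k'[s]$-algebras $A$. For one of them we get a map $\Spec A[1/s]\to Z$. By (F4), $\Spec A$ is anisotropic over $k$. This is absurd, since it has a $k'$-point.
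\end{proof}

\begin{dfn}\label{pliant}
A field $k$ is \emph{pliant} (at $p$) if the following holds for all $N$. Whenever a scheme $W$ of finite type over $k[T_1,\dots,T_N]$ is anisotropic over $\Lambda_N(k)$, the fibre $W_t$ is anisotropic for some $t\in k^N$.
\end{dfn}

By taking disjoint unions, one can treat finitely many $W$ at once, and require $t$ to avoid any given hypersurface. In particular, a pliant field is infinite, and we may always take $t\in(k^\times)^N$.

\begin{prop}\label{tower}
The union $k$ of a tower with $k_{n-1}(t_n)\subseteq k_n\subseteq k_{n-1}((t_n))$ is pliant at every prime.
\end{prop}
\begin{proof}
A scheme $W$ as in the definition is defined over some $k_m[T_1,\dots,T_N]$, and is anisotropic over $\Lambda_N(k_m)$. This field contains $k_{m+N}$, with $t_{m+i}$ corresponding to $T_i$. So the fibre at $(t_{m+1},\dots,t_{m+N})$ is anisotropic over $k_{m+N}$. By Lemma \ref{laurent} it stays so over each later $k_n$, and hence over $k$.
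\end{proof}

We now recall the isotropic sphere of \cite{T1}.

\begin{dfn}
For a smooth scheme $Q$ with \v{C}ech nerve $\check{C}(Q)$, let $\tC_Q$ be the cofibre of $\check{C}(Q)_+\to S^0$ in pointed presheaves. Let $\tC$ be the filtered colimit of the $\tC_Q$ for anisotropic $Q$, and let $\X$ be its suspension spectrum. This is an idempotent $E_\infty$-ring, with $\X\wedge Q_+=0$ for anisotropic $Q$. We write $\SH(k/k)$ for its category of modules, and $\SH(k/k)_{cell}$ for the localising subcategory generated by the $\Sigma^{a,b}\X$.
\end{dfn}

A map of pointed motivic spaces over a smooth $k$-scheme $B$ is an \emph{isotropic equivalence} if it becomes invertible in $\SH(B)$ after smashing with $\X$. From now on, $k$ is pliant.

\begin{lem}\label{closed}
\begin{enumerate}
\item If $F$ is a residue field of an anisotropic scheme, then $Q(F)\neq\emptyset$ for some smooth anisotropic $Q$.
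\item If $X$ is smooth over $B$ and $Z\subseteq X$ is closed and anisotropic over $k$, then $(X-Z)_+\to X_+$ is an isotropic equivalence.
\end{enumerate}
\end{lem}
\begin{proof}
Write $F$ as the function field of an integral anisotropic scheme $\Spec A$. If $F/k$ is separable, take its smooth locus for $Q$. Otherwise $k$ has characteristic $\ell>0$.

Suppose that $\ell\neq p$. For large $r$ the subfield $kF^{\ell^r}$ is separable over $k$. Its model $\Spec k[A^{\ell^r}]$ is anisotropic, because the degrees of closed points only change by powers of $\ell$. This reduces us to the separable case.

Suppose that $\ell=p$. By Mac Lane's criterion, some polynomial $G=a_0+\sum_{i\geq1}a_ix_i^p$ has a zero in $F$, where the $a_i\in k$ are linearly independent over $k^p$. Consider the scheme
$$W=\{T(y^p-y)=G(x)\}.$$
Let $L/k((T))$ have degree prime to $p$. Its residue field is separable over $k$, so $v(G(x))=p\min(0,v(x_1),v(x_2),\dots)$ for all $x_i\in L$. Thus $v(G(x)/T)$ is negative and not divisible by $p$, which is impossible for $v(y^p-y)$. Hence $W_t$ is anisotropic for some $t\in k^\times$. It is smooth, and it has an $F$-point with $y=0$. This proves (1).

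By (1) and (F3), $\X$ vanishes over $Z$. The localisation triangle then gives $j_\sharp j^*\X_X\cong\X_X$, where $j$ is the inclusion of $X-Z$. Applying $(X\to B)_\sharp$ proves (2).
\end{proof}

\begin{lem}\label{nonzero}
The spectrum $\X$ is not zero.
\end{lem}
\begin{proof}
Call a finitely generated extension of $k$ anisotropic if some anisotropic $k$-scheme has a point over it. Let $M(F)$ be the quotient of Milnor $K$-theory $K^M_*(F)$ by the norms from those finite extensions of $F$ which are anisotropic. By (F4), the residue field of a divisorial valuation on an anisotropic field is anisotropic. So restrictions, norms, products with symbols and residues all descend to $M$, which is therefore a cycle module over $k$.

By \cite[Sections 6, 8 and 12]{Ro}, the associated unramified sheaves $M_n$ are strictly $\A^1$-invariant, their cohomology is computed by cycle complexes, and $(M_{n+1})_{-1}=M_n$. They define a motivic spectrum whose cohomology vanishes on smooth anisotropic schemes. It does not vanish on the point, since $M_0(k)$ surjects onto $\Z/p$. Hence $\s$ is not a colimit of anisotropic schemes.
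\end{proof}

We will use a reparametrisation of the algebraic simplex. For non-empty $J\subseteq[n]=\{0,\dots,n\}$, let $\PP^J\subseteq\PP^n$ be the coordinate subspace and $\Delta^J=\{\sum s_i\neq0\}\subseteq\PP^J$ the corresponding simplex. For $t\in(k^\times)^{n+1}$, put
$$\phi:\PP^n\to\PP^n,\quad\phi(z)=(t_0z_0^p:\dots:t_nz_n^p),\qquad\nabla^J=\Big\{\sum t_iz_i^p\neq0\Big\}\subseteq\PP^J.$$
Then $\phi$ restricts to maps $\nabla^J\to\Delta^J$, compatible with inclusions of faces.

\begin{lem}\label{simplex}
For each $J$, let $g_J$ be a non-zero form in the variables $s_i$, $i\in J$. Let $H$ be the disjoint union of the schemes $\{g_J=0,\ \prod_{i\in J}s_i\neq0\}\subseteq\PP^J$. One can choose $t$ so that $\phi^{-1}(H)$ and all $\PP^J-\nabla^J$ are anisotropic. For such a $t$, the map of diagrams $(\X\wedge\nabla^J_+)_J\to(\X)_J$ has a section.
\end{lem}
\begin{proof}
Let $L/\Lambda_{n+1}(k)$ have degree prime to $p$, and let $z_i\in L^\times$ for $i\in J$. By \eqref{val}, the values $v(T_iz_i^p)$ are independent modulo $p$, hence over $\Z$. So distinct monomials in the $T_iz_i^p$ have distinct values, and no non-zero polynomial over $k$ vanishes at these elements. Pliancy gives the first claim. The section is given by the zigzag
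$$\Spec k\leftarrow\Delta^J\hookrightarrow\PP^J\hookleftarrow\nabla^J,$$
whose backward arrows are isotropic equivalences by homotopy invariance and Lemma \ref{closed}.
\end{proof}

\section{Vanishing in negative weights}

In this section we prove the statement that replaces completion. The idea is that a class of negative weight can be moved off the generic points of the faces of a simplex, and that $\phi$ makes its remaining support anisotropic.

\begin{thm}\label{neg}
Let $k$ be a pliant field and $E$ an effective spectrum. Then $\pi_{a,b}(\X\wedge E)=0$ for all $b<0$.
\end{thm}
\begin{proof}
It suffices to show that $\pi_{a,0}(F\wedge\T)=0$ whenever $F$ is the smash product of $\tC$ with a pointed presheaf. An element of this group comes from a map $\Sigma^a\T^N\to F\wedge\T^{N+1}$ of motivic $S^1$-spectra, for some $N$. Put $X=(\PP^1)^N$ and $P=(\PP^1)^{N+1}$. The projections $X_+\to\T^N$ and $P_+\to\T^{N+1}$ split $S^1$-stably. For every $c\in\A^{N+1}(k)$, the collapse $P_+\to P/(P-c)$ is the second projection followed by an equivalence.

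So, given a map $\gamma:\Sigma^aX_+\to F\wedge P_+$ of motivic $S^1$-spectra, it is enough to find $c$ such that the composite
$$\gamma_c:\Sigma^aX_+\to F\wedge P/(P-c)$$
vanishes in $\SH(k)$.

\emph{Step 1: representing $\gamma$ on a simplex.} Let $Y=(Y^J)$ be one of the diagrams $\Delta$ and $\nabla$. Let $\mathrm{Et}(Y)$ be the category of pairs $(J,V)$ with $V$ \'etale over $X\times Y^J$. A morphism $(J',V')\to(J,V)$ is an inclusion $J'\subseteq J$ together with a map $V'\to V$ over $X\times Y^J$. For a pointed presheaf $A$ on $\mathrm{Et}(Y)$, put
$$R(Y,A)=\colim_{\emptyset\neq J\subseteq[n]}R\Gamma_{\mathrm{Nis}}(X\times Y^J,\Sigma^\infty_{S^1}A),$$
the colimit being taken along restriction maps. This functor preserves filtered colimits. It vanishes if all Nisnevich stalks of $A$ are contractible.

Colimits of presheaves of spectra preserve Nisnevich excision. Hence the motivic localisation of a Nisnevich sheaf of spectra $\mathcal{G}$ is $|\mathcal{G}(-\times\Delta^\bullet)|$. The $n$-skeleton of this realisation is the colimit over the non-empty subsets of $[n]$ \cite[Lemma 1.2.4.17]{Lu}. Therefore $\gamma$ is the image of an element $\gamma'\in\pi_aR(\Delta,F\wedge P_+)$, for some $n$.

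The presheaf $P$ on $\mathrm{Et}(\Delta)$ is the filtered union of its finitely generated subpresheaves. So $\gamma'$ comes from $R(\Delta,F\wedge P'_+)$, where $P'$ is generated by finitely many maps $x_j:V_j\to P$, with $V_j$ \'etale over $X\times\Delta^{J_j}$. We include among the $x_j$ all their restrictions to faces.

\emph{Step 2: choosing $c$ and $t$.} Since $\dim X<\dim P$, the closure of the image of $V_j$ in $P\times\Delta^{J_j}$ is a proper closed subset. As $k$ is infinite, we can choose $c\in\A^{N+1}(k)$ such that, for every $j$, this subset does not contain $\{c\}\times\Delta^{J_j}$. For each $J$, choose a non-zero form $g_J$ vanishing on the images in $\Delta^J$ of the $x_j^{-1}(c)$ with $J_j=J$. Let $H$ and $t$ be as in Lemma \ref{simplex}. Because we included the restrictions to faces, every point of every $x_j^{-1}(c)$ lies over $H$.

\emph{Step 3: vanishing on $\nabla$.} Let $P''\subseteq P$ be the subpresheaf on $\mathrm{Et}(\nabla)$ generated by the pullbacks of the $x_j$ along $\phi$. The image of $\gamma'$ in $R(\nabla,F\wedge P/(P-c))$ comes from $R(\nabla,A)$, where
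$$A=F\wedge P''/(P''\cap(P-c)).$$
Let $O$ be the henselisation at a point $y$ of a scheme \'etale over $X\times\nabla^J$. If $y$ lies over $\phi^{-1}(H)$, then Lemma \ref{closed} gives a $k(y)$-point of a smooth anisotropic scheme. This point lifts to $O$, so the stalk of $\tC$, and hence of $F$, is contractible. Otherwise, every element of $P''(O)$ sends the closed point, and therefore all of $\Spec O$, into $P-c$. In both cases the stalk of $A$ is contractible. Thus $R(\nabla,A)=0$.

\emph{Step 4: conclusion.} Let $\mathcal{E}(U)$ be the spectrum of maps from $U_+$ to $F\wedge P/(P-c)$ in $\SH(k)$. By Step 3, the class $\gamma_c$ is killed by
$$\mathcal{E}(X)\cong\colim_J\mathcal{E}(X\times\Delta^J)\xrightarrow{\ \phi^*\ }\colim_J\mathcal{E}(X\times\nabla^J).$$
This composite is induced by the maps $\nabla^J\to\Spec k$. Since $\mathcal{E}$ is represented by an $\X$-module, it is split injective by Lemma \ref{simplex}. Hence $\gamma_c=0$.
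\end{proof}

\section{The isotropic Brown--Peterson spectrum}

We now compute the homotopy groups of $\K=\X\wedge\mbp$, starting with its formal group law.

\begin{prop}\label{fgl}
We have $p=0$ in $\pi_{0,0}(\X)$. The spectrum $\K$ is a retract of $\X\wedge\mgl$, and the fibre $\overline{\K}$ of $\X\to\K$ is $1$-effective. All $v_i$ vanish in $\pi_{**}(\K)$, so the formal group law of $\K$ is additive.
\end{prop}
\begin{proof}
The line bundle $\OO(p)$ is trivial on $\nabla^{[n]}$, and $\nabla^{[n]}\to\PP^n$ is an isotropic equivalence for suitable $t$. Hence $c_1(\OO(p))$ vanishes in the $\X\wedge\mgl$-cohomology of every $\PP^n$. In other words, the $p$-series of this theory is zero. Its linear coefficient is $p$. By (F2) and Theorem \ref{neg}, $\pi_{0,0}(\X)\cong\pi_{0,0}(\X\wedge\mgl)$, so $p=0$ in $\pi_{0,0}(\X)$. In particular $\X$ is $p$-local, and the second assertion follows from (F2). The last one follows from the formula $[p](x)=\sum^Fv_ix^{p^i}$ for Araki's generators.
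\end{proof}

Next we construct the cover used for power operations. Fix distinct $c_1,\dots,c_p\in k$, and let $B=\PP^N$ have coordinates $z_0,\dots,z_N$. For $t\in k^N$, define $E$ in the total space of $\OO(1)$ by
\begin{equation}\label{cover}
\prod_{j=1}^p(y-c_jz_0)=\sum_{i=1}^Nt_iz_i^p.
\end{equation}
The projection $\pi:E\to B$ is finite locally free, with $\mathcal{A}=\pi_*\OO_E=\bigoplus_{j=0}^{p-1}\OO(-j)$. Its fibre over $o=(1:0:\dots:0)$ consists of $p$ rational points. For a smooth $k$-scheme $X$, let $RX$ be the Weil restriction of $X\times E$ along $\pi$. It is smooth over $B$.

\begin{lem}\label{good}
Given $N$ and a smooth anisotropic $Q$, one can choose $t$ with the following property. For every $L/k$ of degree prime to $p$ and every $b\in B(L)$, the $L$-algebra $\mathcal{A}_b$ is a product of fields, and $Q$ has no point over any of them.
\end{lem}
\begin{proof}
The property says that two schemes are anisotropic: the scheme of non-zero elements $a$ of $\mathcal{A}$ with $a^p=0$, and $R(Q\sqcup\Spec k)-R(\Spec k)$. Both can be formed over $k[T_1,\dots,T_N]$, compatibly with base change. So it suffices to check the property for $t_i=T_i$ and $L/\Lambda_N(k)$ of degree prime to $p$.

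Let $f$ be the right-hand side of \eqref{cover} at $b$. By \eqref{val}, either $b=o$ or $v(f)\notin p\Gamma$. In particular $v(f)\ne pv(z_0)$. If $v(f)>pv(z_0)$, we may take $z_0=1$, and Hensel's lemma gives $\mathcal{A}_b\cong L\times\dots\times L$. If $v(f)<pv(z_0)$, then each root $y$ of \eqref{cover} satisfies $pv(y)=v(f)$, so $\mathcal{A}_b$ is a totally ramified field extension of $L$.

In both cases, each factor of $\mathcal{A}_b$ has the same residue field $k'$ as $L$, and we may assume that $k'/k$ is separable. So each factor is $k$-isomorphic to $\Lambda_N(k')$. It has no point of $Q$, by Lemma \ref{laurent}.
\end{proof}

We use the unstable norm of \cite[Theorem 3.3, Sections 3.2 and 5]{BH}, which exists for all finite locally free maps. Composed with pullback to $E$, it gives a symmetric monoidal functor $\Phi$ from pointed motivic spaces over $k$ to those over $B$, with these properties:
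\begin{itemize}
\item $\Phi$ preserves sifted colimits, and $\Phi(X_+)=(RX)_+$;
\item for $U\subseteq X$ open, $\Phi(X/U)=RX/R(X\|U)$, where $R(X\|U)$ is the open subscheme of those maps which send at least one point of each fibre of $\pi$ into $U$;
\item the restriction of $\Phi(Y)$ to $o$ is $Y^{\wedge p}$.
\end{itemize}
The maps $X\times B\to RX$ extend by sifted colimits to a monoidal natural transformation $\delta:Y_B\to\Phi(Y)$. Over $o$ it is the diagonal. If $V$ is a vector bundle of rank $m$ on $G$, then $RV$ is a vector bundle of rank $pm$ on $RG$.

\begin{lem}\label{norm}
Let $t$ be as in Lemma \ref{good}. Then $S^0\to\Phi(\tC_Q)$ is an isotropic equivalence. So is the collapse map $\Phi(\Th V)\to\Th(RV)$, for every vector bundle $V$ on a smooth $k$-scheme.
\end{lem}
\begin{proof}
The space $\tC_Q$ is the realisation of a simplicial object $(\Spec k\sqcup Q_n)_+$ under the constant object $S^0$, where each $Q_n$ is a finite disjoint union of positive powers of $Q$. Now $R(\Spec k\sqcup Q_n)$ is the disjoint union of $B$ and a smooth scheme, which is anisotropic by Lemma \ref{good}. This proves the first claim.

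For the second, consider the complement of $R(V\|V-0)$ in $RV-0$. An $L$-point of it over $b$ gives a non-zero element of a projective $\mathcal{A}_b$-module which vanishes at every point of $\Spec\mathcal{A}_b$. There is no such element when $\mathcal{A}_b$ is reduced. So the complement is anisotropic, and Lemma \ref{closed} applies.
\end{proof}

\begin{prop}\label{frob}
Let $Y$ be a compact pointed motivic space. Then $\gamma^p=\gamma$ for every $\gamma\in\widetilde{\K}^{0,0}(Y)$.
\end{prop}
\begin{proof}
Lift $\gamma$ to $\X\wedge\mgl$. By compactness, there are a smooth anisotropic $Q$, a vector bundle $V$ of rank $m>0$ on a Grassmannian $G$, and a map of pointed motivic spaces
$$f:\T^m\wedge Y\to\Th(V)\wedge\tC_Q$$
such that $f^*th(V)=th(\OO^m)\cdot\gamma$. Here $th$ denotes the Thom class, and we use that smashing with $\tC_Q$ does not change $\K$-cohomology. Take $N=m(p-1)$, and choose $t$ as in Lemma \ref{good}.

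Let $u_V$ be the pullback of $th(RV)$ to $\Phi(\Th V)$. By Lemma \ref{norm}, it extends uniquely to $\Phi(\Th V)\wedge\Phi(\tC_Q)$. The same lemma and the Thom isomorphism give a unique $\theta\in\widetilde{\K}^{0,0}(\Phi Y)$ with
\begin{equation}\label{power}
(\Phi f)^*u_V=u_{\OO^m}\cdot\theta.
\end{equation}
Over $o$ the class $u_V$ is the $p$-th external power of $th(V)$, so there $\theta$ is the $p$-th external power of $\gamma$. Put $x=c_1(\OO(1))$. It follows that
$$\delta^*\theta\in\widetilde{\K}^{**}(Y\wedge B_+)=\widetilde{\K}^{**}(Y)[x]/(x^{N+1})$$
has constant term $\gamma^p$.

The restriction of $RV$ to $G\times B$ is $V\otimes\mathcal{A}$, and $\delta$ is induced by the inclusion of $V$ in it. Thus $\delta^*u_V=th(V)\cdot e(V\otimes\mathcal{A}/\OO)$. Let $y_1,\dots,y_m$ be the Chern roots of $V$. By Proposition \ref{fgl}, this Euler class is
$$\prod_{i=1}^m\prod_{j=1}^{p-1}(y_i-jx)=\prod_{i=1}^m(y_i^{p-1}-x^{p-1}).$$
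Applying $\delta^*$ to \eqref{power} and using the naturality of $\delta$, we obtain
$$f^*\Big(th(V)\prod_{i=1}^m(y_i^{p-1}-x^{p-1})\Big)=th(\OO^m)\cdot(-1)^mx^N\cdot\delta^*\theta.$$
The map $f$ is defined over $k$, so $f^*$ acts coefficientwise on polynomials in $x$. Comparing the coefficients of $x^N$ gives $\gamma=\gamma^p$.
\end{proof}

\begin{thm}\label{mbp}
Let $k$ be a pliant field. Then $\pi_{**}(\K)=\F_p$, concentrated in bidegree $(0,0)$, and $\K_{**}\K\cong\Pa_*$ as Hopf algebras. Moreover, $\K$ is the zero slice of $\X$. In particular, it is an $E_\infty$-ring.
\end{thm}
\begin{proof}
Let $a\geq b\geq0$ with $a>0$, and let $U$ be smooth. The diagonal of the space $\s^{a,b}$ vanishes after smashing with $\X$. This is clear if $b=0$, and follows from Theorem \ref{neg} if $b>0$. Hence all products in the reduced $\K$-cohomology of $\s^{a,b}\wedge U_+$ are zero. Proposition \ref{frob} gives $[\Sigma^{a,b}U_+,\K]=0$.

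Together with (F1) and Theorem \ref{neg}, this shows that $\pi_{**}(\K)$ is concentrated in bidegree $(0,0)$. Together with (F1), it also shows that the sheaves $\underline{\pi}_{a,b}(\K)$ vanish for all $b>0$. So $\K$ receives no non-zero maps from $1$-effective spectra. Since $\overline{\K}$ is $1$-effective, $\K$ is the zero slice of $\X$. On effective spectra the zero slice is a localisation compatible with smash products, so $\K$ is an $E_\infty$-ring.

By Theorem \ref{neg}, $\pi_{0,0}(\K)=\pi_{0,0}(\X)$. By (F1), this ring is a quotient of $\pi_{0,0}(\s)$. The classes $[u]$ vanish in $\X$ by Theorem \ref{neg}, so the ring is additively generated by $1$. It equals $\F_p$ by Proposition \ref{fgl} and Lemma \ref{nonzero}. Finally, (F2) shows that $\K\wedge\K$ is a free $\K$-module, and that $\K_{**}\K=\mathrm{BP}_*\mathrm{BP}/(p,v_1,v_2,\dots)\cong\Pa_*$.
\end{proof}

\section{The cellular category}

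By Theorem \ref{mbp}, the $\mbp$-homology $\K_{**}(Z)$ of an isotropic spectrum $Z$ is a bigraded $\Pa_*$-comodule. As in \cite{GWX} and \cite{T2}, we pass to algebra through an Adams--Novikov spectral sequence. Here it converges without completion.

\begin{prop}\label{anss}
Let $Z$ be a compact object of $\SH(k/k)$ such that $\K_{**}(Z)$ is concentrated in Chow degree $0$. Then, for all $s\in\Z$,
$$[\X,\Sigma^{s,0}Z]\cong\Ext^s_{\Com}(\F_p,\K_{**}(Z)).$$
For $s=0$ the isomorphism is induced by $\K_{**}$.
\end{prop}
\begin{proof}
Apply $\pi_{*,0}$ to the tower $\overline{\K}^{\wedge s}\wedge Z$. Being compact, $Z$ is $(-d)$-effective for some $d$. For $s>d$ the $\X$-module $\overline{\K}^{\wedge s}\wedge Z$ is then $1$-effective, so its groups $\pi_{*,0}$ vanish by Theorem \ref{neg}. The resulting spectral sequence therefore converges to $\pi_{*,0}(Z)$, with a finite filtration.

Since $\K\wedge\K$ is free over $\K$, the $E_1$-page is the weight $0$ part of the reduced cobar complex of $\K_{**}(Z)$. This complex lies in Chow degree $0$. So filtration $s$ contributes only to $\pi_{-s,0}(Z)$, and the spectral sequence collapses at $E_2$.
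\end{proof}

Let $\mathcal{C}$ be the thick subcategory generated by the $\Sigma^{a,b}\X$, so that $\SH(k/k)_{cell}=\mathrm{Ind}(\mathcal{C})$. Its objects are dualisable. On $\mathcal{C}$, the functor $\K_{**}$ has finite-dimensional values and satisfies the K\"unneth formula. Let $\mathcal{H}\subseteq\mathcal{C}$ consist of the objects whose homology lies in Chow degree $0$. It is closed under extensions, smash products and duals.

\begin{prop}\label{heart}
The functor $\K_{**}:\mathcal{H}\to\com$ is a symmetric monoidal equivalence. For $Y,Y'\in\mathcal{H}$, the groups $[Y,\Sigma^{s,0}Y']$ and $\Ext^s(\K_{**}Y,\K_{**}Y')$ are finite of the same order.
\end{prop}
\begin{proof}
Apply Proposition \ref{anss} to $Y^\vee\wedge Y'$. Since $\Pa_*$ is of finite type, this gives the second claim. The cases $s\leq0$ show that $\mathcal{H}$ has discrete mapping spaces and that $\K_{**}$ is fully faithful on it.

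Taking the homology of the fibre defines a homomorphism $[Y,\Sigma^{1,0}Y']\to\Ext^1(\K_{**}Y,\K_{**}Y')$. It is injective, because a splitting in homology lifts to $\mathcal{H}$ by full faithfulness. By counting, it is bijective. So the essential image of $\K_{**}$ is closed under extensions. It contains the one-dimensional comodules. As $\Pa_*$ is connected, every object of $\com$ is an iterated extension of these.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Proposition \ref{tower}, it suffices to treat pliant fields. The $\infty$-category $K^b(\com)$ of bounded complexes is the stable $\infty$-category freely generated by the additive category $\com$, compatibly with symmetric monoidal structures (see \cite{Ao}). Hence $\com\cong\mathcal{H}\subseteq\mathcal{C}$ extends to an exact symmetric monoidal functor $K^b(\com)\to\mathcal{C}$.

If a map in $\mathcal{H}$ is injective in homology, then its cofibre lies in $\mathcal{H}$ and realises the cokernel. So short exact sequences go to cofibre sequences, and acyclic complexes go to zero. We obtain an exact symmetric monoidal functor
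$$\rho:\D^b(\com)\to\mathcal{C}.$$

We claim that $\rho:\Ext^s(M,M')\to[\rho M,\Sigma^{s,0}\rho M']$ is bijective for all $M,M'\in\com$. These $\Ext$-groups are the same in $\com$ and in $\Com$, since every comodule is the union of its finite-dimensional subcomodules. The claim holds for $s\leq0$, and we proceed by induction.

A class $\epsilon$ of degree $s>0$ is killed by some monomorphism $M'\to M''$ in $\com$. It is therefore the boundary of some $\epsilon'\in\Ext^{s-1}(M,M''/M')$. If $\rho(\epsilon)=0$, then $\rho(\epsilon')$ lifts to $\Sigma^{s-1,0}\rho M''$. By induction $\epsilon'$ lifts to $\Ext^{s-1}(M,M'')$, so $\epsilon=0$. Thus $\rho$ is injective in degree $s$. It is bijective by the count in Proposition \ref{heart}.

So $\rho$ is fully faithful. Its image contains the spheres, and is thick because $\D^b(\com)$ is idempotent complete. Hence $\rho$ is an equivalence. By construction $\K_{**}\rho$ is the homology functor. Passing to ind-completions proves the theorem.
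\end{proof}

The formulation in \cite{T2} concerns complete objects, and it is observed there that $\mathrm{H}\Z/2$ and $\mbp$ define the same notion of completeness. It extends as follows.

\begin{cor}\label{bounded}
Let $k$ be a pliant field. The $\mbp$-local objects of $\SH(k/k)_{cell}$ whose $\mbp$-homology lies in finitely many Chow degrees form a stable $\infty$-category equivalent to $\D^b(\Com)$. The equivalence is $t$-exact for the $t$-structure defined by Chow degree.
\end{cor}
\begin{proof}
The category $\Com$ is locally noetherian. By \cite[Proposition 2.3]{Kr}, $\st(\Pa_*)$ is the category of complexes of injective comodules up to homotopy. Under Theorem \ref{A}, the $\mbp$-acyclic objects are the acyclic complexes. Their right orthogonal consists of the K-injective complexes, and so is $\D(\Com)$. Finally, Chow degree corresponds to homological degree.
\end{proof}

\section{The category of all isotropic spectra}

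We turn to Theorem \ref{B}, so $k$ is flexible and $\mathrm{char}(k)\neq p$. Base change to the perfect closure is an equivalence on $p$-local spectra \cite{EK}. It identifies the two isotropic spheres, because a smooth anisotropic scheme over the perfect closure maps by Frobenius to one defined over $k$.

We therefore assume that $k$ is the perfect closure of a flexible field. The argument of Proposition \ref{tower}, using unused variables, then gives a property stronger than pliancy:
\begin{itemize}
\item[$(*)$] a scheme of finite type over $k[T_1,\dots,T_N]$ with anisotropic generic fibre has an anisotropic fibre over some point of $k^N$.
\end{itemize}

Since $p$ is invertible in the perfect field $k$, the following results are available.
\begin{itemize}
\item[(G1)] Every projective variety has a smooth projective alteration of degree prime to $p$ \cite[Expos\'e X]{ILO}. The bigraded suspensions of smooth projective varieties generate $\SH(k)_{(p)}$ \cite[Appendix B]{LYZ}.
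\item[(G2)] For smooth $X$, we have $\mbp^{a,b}(X)=0$ if $a>2b$, and $\mbp^{2*,*}(X)/(p,v_1,\dots)=\Ch^*(X)$. This follows from the Hopkins--Morel equivalence \cite[Sections 7 and 8]{Hoy}.
\item[(G3)] The category $\Num$ is semisimple abelian with finite hom-sets. This is Jannsen's argument \cite{Ja}, applied to \'etale cohomology modulo $p$.
\end{itemize}

We first show that certain cohomotopy classes have anisotropic support. The use of a generic member of a family of cycles is modelled on Vishik's treatment of complete intersections in \cite{V2}.

\begin{lem}\label{quadric}
Let $P$ be smooth projective, $U\subseteq P$ an open subscheme with anisotropic complement, and $f:\Sigma^{i,0}U_+\to\s^{2n,n}$ a map in $\SH(k)$. Suppose either that $i>0$, or that $i=0$, $U=P$ and the class of $f$ in $\Ch^n(P)$ is numerically trivial. Then the class of $f$ in $\K^{2n-i,n}(U)$ is zero.
\end{lem}
\begin{proof}
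After multiplying $P$ and $U$ by a power of $\PP^1$, we may assume that $n>0$ and that $f$ is a map of pointed motivic spaces. Let $P-U$ be cut out by forms $q_j$ of the same positive degree. By \eqref{val}, Lemma \ref{laurent} and pliancy, the subscheme $\{\sum t_jq_j^p=0\}$ of $P$ is anisotropic for suitable $t_j$. Removing it, we may assume that $U$ is affine.

Consider the affine quadric
$$\mathrm{Q}_{2n}=\{(u,v)\in\A^{n+1}\times\A^{n+1}:\ u\cdot v=0,\ u_0-v_0=1\}.$$
For an alternating matrix $\alpha$, let $\Pi_\alpha\subseteq\mathrm{Q}_{2n}$ be given by $v=\alpha u$. These subvarieties form a smooth family of copies of $\A^n$ over an affine space. So their class $[\Pi]$, in any oriented theory, does not depend on $\alpha$. The complement of $\Pi_0$ is $\A^1$-contractible \cite{ADF}. Hence there is an equivalence $\mathrm{Q}_{2n}\cong\T^n$ under which $[\Pi]$ is the Thom class.

For smooth affine $U$, the simplicial set $\mathrm{Q}_{2n}(U\times\Delta^\bullet)$ computes the motivic mapping space \cite{AHW,As}. By simplicial approximation, $f$ is represented by compatible morphisms $U\times\Delta^J\to\mathrm{Q}_{2n}$. Here $J$ runs over the simplices of a triangulation of $S^i$ if $i>0$, and is a single vertex if $i=0$. Composing with $\phi$ as in Lemma \ref{simplex}, we get compatible morphisms
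$$h_J:Y_J=U\times\nabla^J\to\mathrm{Q}_{2n}.$$
By the splitting in that lemma, it suffices to show that $[\Pi]$ vanishes on $\colim_JY_J$. By Lemma \ref{closed}, this holds if all $h_J^{-1}(\Pi_\alpha)$ are anisotropic for some rational $\alpha$. By $(*)$, it is enough to check this for the generic matrix $\alpha$.

The scheme $Y_J$ is open in $P\times\PP^J$ with anisotropic complement. So the degree modulo $p$ is well defined on $\Ch_0(Y_J)$, also over $k(\alpha)$. We have $\deg(c\cdot h_J^*[\Pi])=0$ for all $c\in\Ch_n(Y_J)$. For $i=0$ this is the hypothesis. For $i>0$ the class $h_J^*[\Pi]$ is itself zero, since $U\times\Delta^J\to\mathrm{Q}_{2n}$ is null-homotopic.

Let $\mathcal{W}=\{(y,\alpha):h_J(y)\in\Pi_\alpha\}$. It has no points with $u=0$. Where $u\neq0$, the map $\alpha\mapsto\alpha u$ is onto $u^\perp$. So $\mathcal{W}$ is an affine bundle over an open subscheme of $Y_J$. Its generic fibre $W$ over the space of matrices is smooth, of codimension $n$ in $(Y_J)_{k(\alpha)}$. Moreover, the restriction $\Ch_n(Y_J)\to\Ch_0(W)$ is surjective. The restriction of $c$ has degree $\deg(c\cdot h_J^*[\Pi])=0$ modulo $p$. Hence $W$ is anisotropic.
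\end{proof}

In characteristic zero, the Chow degree $0$ part of the next statement comes from Vishik's theorem \cite{V2}; see also \cite{T3}. We include an argument, which borrows his use of the Quillen idempotent, to cover positive characteristic.

\begin{prop}\label{pure}
For smooth projective $X$, the ring $\K^{**}(X)$ is concentrated in Chow degree $0$, where it is $\Ch^*(X)$ modulo numerical equivalence.
\end{prop}
\begin{proof}
Let $\K'$ be the colimit of the $\mbp\wedge\tC_Q$ over smooth \emph{projective} anisotropic $Q$. Let $F$ be a residue field of an anisotropic scheme. By (G1) and (F4), an extension of $F$ of degree prime to $p$ is the function field of such a $Q$. The ring spectrum $\K'$ vanishes over this extension. It then vanishes over $F$, by a transfer for the separable part and by \cite{EK} for the inseparable part. By (F3), $\K'$ annihilates all smooth anisotropic schemes, so $\K'=\K$.

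The space $\tC_Q$ has a filtration with layers $S^0$ and $\Sigma^{j,0}Q^j_+$, for $j\geq1$. By duality and (G2), $\K^{a,b}(X)=0$ for $a>2b$, and $\K^{2*,*}(X)$ is the quotient of $\mbp^{2*,*}(X)$ by pushforwards from the varieties $X\times Q$. These pushforwards are numerically trivial in $\Ch^*(X)$, and $p,v_1,\dots$ vanish in $\K$. So $\K^{2*,*}(X)$ is a quotient of $\Ch^*(X)$ by numerically trivial classes. It remains to show that $\gamma\in\K^{2b-i,b}(X)$ vanishes if $i>0$, or if $i=0$ and $\gamma$ is numerically trivial.

We reduce to a class coming from $\mbp^{**}(U)$, with $U$ as in Lemma \ref{quadric}. If $i=0$, take $U=X$. If $i>0$, lift $\gamma$ to $\mbp\wedge\tC_Q$ with $Q\subseteq\PP^N$ smooth projective and anisotropic. Choose a rational point $o$ of $O=\PP^N-Q$. The collapse $O_+\to\PP^N/(\PP^N-o)$ is dual to a map
$$\varepsilon:\s\to A=\Sigma^{2N,N}(O_+)^\vee.$$
Over a field where $Q$ has a point, $\varepsilon$ is null, since the collapse of $\PP^N$ at $o$ is isomorphic to the collapse at that point. By (F3), the telescope $\colim_rA^{\wedge r}$ annihilates $Q_+$, and so is unchanged by smashing with $\tC_Q$. Hence $\gamma\wedge\varepsilon^{\wedge r}$ lifts to $\mbp\wedge A^{\wedge r}$ for large $r$. This says that the class
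$$\gamma\times[o]^{\times r}\in\K^{**}(X\times O^r)=\K^{**}(X\times(\PP^N)^r)$$
comes from $\mbp^{**}(X\times O^r)$. It has the same Chow degree as $\gamma$, and vanishes only if $\gamma$ does. We replace $\gamma$ by it and take $U=X\times O^r$.

Now lift $\gamma$ to $\mbp$ and compose with the section $\mbp\to\mgl_{(2)}$. After multiplication by an integer prime to $p$, the result factors through a map
$$g:\Sigma^{i,0}U_+\to\Sigma^{2c,c}\Th(V),$$
with $V$ the tautological bundle on a Grassmannian $G$. It suffices to show that $g$ vanishes after smashing with $\K$. The dual of $\Th(V)$ is $\Th(-V-T_G)$, which is a $\T$-desuspension of $\Th(V')$ for some vector bundle $V'$ on $G$. So the adjoint of $g$ yields a map
$$f:\Sigma^{i,0}(U\times\PP(V'\oplus\OO))_+\to\s^{2n,n}.$$
By the projective bundle theorem, it suffices to show that the $\K$-cohomology class of $f$ is zero. For $i>0$ this is Lemma \ref{quadric}.

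For $i=0$ we must check that this class is numerically trivial. It is a sum of external products of classes $g^*(w)$ with classes on $\PP(V'\oplus\OO)$, where $w\in\widetilde{\K}^{**}(\Th V)$. Each $w$ is restricted from $\mgl$. By the choice of our lift, $g^*(w)$ is therefore obtained from $\gamma$ by a stable operation on $\K$, and so lies in the subcomodule generated by $\gamma$. The numerically trivial classes form a subcomodule, being the Chow degree $0$ part of the radical of the comodule pairing $\K_{**}(X_+^\vee)\otimes\K_{**}(X_+)\to\F_p$. So Lemma \ref{quadric} applies again.
\end{proof}

Write $M(X)$ for the numerical motive of $X$. By Proposition \ref{pure} and duality, sending $M(X)(n)$ to $\Sigma^{2n,n}\K\wedge X_+$ embeds $\Num$ fully faithfully in the homotopy category of $\K$-modules. Call a compact isotropic spectrum $Y$ \emph{pure} if $\K\wedge Y$ lies in $\Num$. Compact objects are dualisable by (G1). For pure $Y$ and $Y'$, Proposition \ref{anss} applies to $Y^\vee\wedge Y'$, with
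\begin{equation}\label{hom}
\K_{**}(Y^\vee\wedge Y')=\bigoplus_n\Hom_{\Num}((\K\wedge Y)(n),\K\wedge Y').
\end{equation}
A simple motive $\sigma$ is not isomorphic to a non-trivial twist of itself, since $\Hom(\sigma(n),\sigma)=0$ for large $|n|$. The following lemma is the reason why the category splits.

\begin{lem}\label{lift}
For every simple $\sigma\in\Num$, there is a pure spectrum $X_\sigma$ with $\K\wedge X_\sigma\cong\sigma$.
\end{lem}
\begin{proof}
Choose a connected smooth projective $X$ of least dimension $d$ such that $M(X)$ contains a twist of $\sigma$. We claim that only one twist occurs. Otherwise, after renaming, $\sigma$ and $\sigma(n)$ both occur, with $n>0$. Then the identity of $\sigma(n)$ factors through a correspondence $M(X)\to M(X)(n)$, which is a cycle of dimension $d-n$ on $X\times X$. By (G1), this correspondence factors through a sum of motives $M(Z)(n)$, with $Z$ smooth projective of dimension $d-n$. So $\sigma$ occurs in some $M(Z)$, contradicting minimality.

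We may assume that the twist which occurs is $\sigma$ itself. Put $Y=\X\wedge X_+$, and consider the finite graded comodule algebra $R=\K_{**}(Y^\vee\wedge Y)$, with coaction $\psi$. By the claim, the projector $e$ onto the $\sigma$-isotypic part of $M(X)$ is central in $R$, and $eR$ is concentrated in weight $0$.

The idempotents $\psi(e)$ and $1\otimes e$ commute. Their difference lies in $\Pa_{>0}\otimes R_{<0}$, so it is nilpotent. Hence they are equal. Thus $eR$ is a subcomodule, and its coaction is trivial for weight reasons. By Proposition \ref{anss}, $[Y,Y]$ is the ring of invariant elements of weight $0$ in $R$. So a minimal idempotent of $eR$ lifts to an idempotent of $Y$. Take its image for $X_\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Choose one $\sigma$ in each class of simple objects modulo twist. Let $\mathcal{L}_\sigma$ be the localising subcategory generated by the bigraded suspensions of $X_\sigma$. By \eqref{hom} and Proposition \ref{anss}, these subcategories are mutually orthogonal.

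We show that every pure $Y$ lies in the subcategory they generate, by induction on the length of $\K\wedge Y$. If $\K\wedge Y=0$, then $[Y,Y]=0$ by Proposition \ref{anss}, so $Y=0$. Otherwise, $\K_{**}(X_\sigma^\vee\wedge Y)$ is non-zero for some $\sigma$. A non-zero element of least weight is invariant, so it comes from a map $\Sigma^{2n,n}X_\sigma\to Y$. After smashing with $\K$, this map is a split monomorphism in $\Num$. Its cofibre is thus pure and of smaller length. By (G1), we conclude that $\SH(k/k)=\prod_\sigma\mathcal{L}_\sigma$.

The functor $-\wedge X_\sigma:\SH(k/k)_{cell}\to\mathcal{L}_\sigma$ has a right adjoint which is conservative, preserves colimits, and is linear over $\SH(k/k)_{cell}$. By \cite[Proposition 4.8.5.8]{Lu}, $\mathcal{L}_\sigma$ is the category of modules over the algebra $A_\sigma$ obtained by cellularising $X_\sigma^\vee\wedge X_\sigma$.

By \eqref{hom}, the homology of $X_\sigma^\vee\wedge X_\sigma$ is $\F_\sigma$, in bidegree $(0,0)$. By Proposition \ref{anss}, an $\F_p$-basis of it gives a map $\bigvee\X\to X_\sigma^\vee\wedge X_\sigma$ which is an isomorphism in homology. Applying the same proposition to the suspensions of the cofibre shows that this map is an isomorphism on $\pi_{**}$. So $A_\sigma$ lies in $\mathcal{H}$, where it corresponds to the algebra $\F_\sigma$ with trivial coaction. Theorem \ref{A} now gives $\mathcal{L}_\sigma\cong\F_\sigma\otimes\st(\Pa_*)$.
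\end{proof}

\begin{rem}
Two questions are left open. Theorem \ref{A} needs some hypothesis on $k$, since $\X=\s$ over an algebraically closed field, but we do not know whether pliancy is necessary. Also, we have not proved Theorem \ref{B} in characteristic $p$. The main missing step is a substitute for (G1) over flexible fields, which are then imperfect.
\end{rem}

\end{document}
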